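\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\HS}{\mathrm{HS}}

\title[An Invariant Cone Proof of the Turnpike Theorem]{An Invariant Cone Proof
of the Turnpike Theorem for Displacement Monotone $N$-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

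\begin{document}

\begin{abstract}
Cohen and Zitridis proved that the Pontryagin field of a displacement monotone
$N$-player stochastic differential game converges exponentially fast, as the
horizon grows, to the unique stable solution of a stationary system. We give a
short proof of their theorem, under the same assumptions and including the
estimates that are uniform in $N$. We add a small diagonal term to the usual
pairing of state and adjoint. One application of It\^o's formula to the
resulting quadratic form gives the Lipschitz bound, the moment bound and the
exponential decay. The finite-horizon equations then define a semigroup that
contracts at large times, and the stationary field is its fixed point.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main turnpike result of Cohen and
Zitridis \cite[Theorem~3.2]{CZ}.

\subsection{Overview}
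In the game of \cite{CZ}, player $i\in\{1,\ldots,N\}$ steers a state
$dX^i_t=\alpha^i_t\,dt+\sqrt2\,\sigma^i\,dW^i_t$ in $\R^d$ by an open-loop
control and pays
\[
\Ex\left[\int_{t_0}^T\bigl(L^i(X^i_t,\alpha^i_t)+F^i(X_t)\bigr)\,dt
+G^i(X_T)\right],\qquad X=(X^1,\ldots,X^N).
\]
The equilibrium is encoded by a vector field $v_T(t,x)$, which expresses the
adjoint variables as functions of the states and solves the parabolic system
\eqref{PDE} below. The turnpike theorem says that $v_T(t,\cdot)$ is
exponentially close to a stationary field when $T-t$ is large.

\subsection{Background and related work}
The proof in \cite{CZ}, the only earlier one that we know of, studies the
pairing $\Ex[\Delta X\cdot\Delta Y]$ of the differences of two states and of
their adjoints. This quantity comes from the theory of monotone
forward--backward equations \cite{HP,PW}. Cirant and M\'esz\'aros \cite{CM}
derived exponential stability of mean field games from a differential inequality
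for it, using additional confining assumptions to bound the moments. Related
long-time problems are treated in \cite{Red} for linear-quadratic Nash systems,
and in \cite{TZ} for ergodic games with dissipative dynamics.

Perturbing the pairing by squares is an idea of Lions, who used it to obtain
Lipschitz bounds for monotone master equations; see \cite{BLL19,Ber}. The closest
version to ours is that of Bertucci and Meynard \cite[Section~2]{BM}. They work
with $\Delta x\cdot\Delta y-\beta(t)|\Delta y|^2$ and exploit the favorable sign
of the diffusion term. Describing invariant cones by indefinite quadratic forms
is classical in hyperbolic dynamics \cite{Lew,Woj}, and our semigroup is a
stochastic analogue of Hadamard's graph transform. The contribution of this note
is to show that forms of this kind, with constant coefficients, also give the
moment bound and the contraction, and hence the whole theorem.

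\subsection{Description of the main results}
We construct $v_T$ and a Lipschitz stationary solution $v_\infty$, and prove
\[
|v_T(t,x)-v_\infty(x)|\le C(1+|x|)\,e^{-c(T-t)}.
\]
We also prove that $v_\infty$ is the only Lipschitz stationary solution whose
diffusion has bounded second moments, and that the normalized estimate is uniform
in $N$ when the data are. Convergence of states and controls is a corollary.
These are Theorems~3.1--3.3 of \cite{CZ}. We do not revisit the later results of
that paper on the average-cost game, the invariant law and the value functions.

\subsection{Proof techniques}
The pairing $x\cdot y$ vanishes at $x=0$, so its decay controls only time
integrals of $|\Delta Y|^2$. In \cite{CZ}, pointwise bounds are recovered by
averaging over unit intervals, with separate arguments for short horizons. The
moment bound requires a comparison with an Ornstein--Uhlenbeck process and an
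exponentially weighted energy estimate. The stationary equation is obtained by
passing to the limit in a stochastic representation and applying elliptic theory.

We replace $x\cdot y$ by a nearby form $P$ with
\[
P(0,y)=-\e|y|^2\qquad\text{and}\qquad P(x,y)\le C|x|^2 .
\]
The first property reads off a difference of two fields directly at the initial
time. The second bounds the It\^o correction, whatever the martingale part of the
adjoint may be, so for the moment bound we can compare a solution with the
constant $0$. This removes the averaging, the case distinctions, the auxiliary
process and the weighted estimate. Moreover, the fields whose increments lie in a
suitable cone form a closed class that the equation preserves. The limit
$v_\infty$ can therefore be used as a terminal value, and it is a classical
solution because it is a fixed point. A single inequality, \eqref{compare}, gives
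the convergence and both uniqueness statements.

No result of \cite{CZ} is used. Beyond basic stochastic calculus, we quote only
the solvability of the linear parabolic Dirichlet problem, stated in
Appendix~\ref{app}.

\subsection{Organization of the paper}
Sections~\ref{sec:model} and~\ref{sec:main} contain the setting and the
statements. Section~\ref{sec:est} proves the estimates and solves the
finite-horizon system. Section~\ref{sec:turnpike} proves the theorems.
Appendix~\ref{app} contains the routine short-time existence argument.

\section{Model formulation and notation}\label{sec:model}

\subsection{Setup of the problem}
Put $n=Nd$ and $\Sigma=\operatorname{diag}(\sigma^1,\ldots,\sigma^N)$, and let
$W$ be a Brownian motion in $\R^n$. We write $D\bm F=(D_{x^i}F^i)_{i}$,
$D\bm G=(D_{x^i}G^i)_{i}$ and
$H^i(x^i,p)=\sup_{a\in\R^d}\{-a\cdot p-L^i(x^i,a)\}$. For
$z=(x,y)\in\R^n\times\R^n$, define $B(z)=(b(z),f(z))$ by
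\[
b^i(x,y)=-D_pH^i(x^i,y^i),\qquad f^i(x,y)=D_xH^i(x^i,y^i)-D_{x^i}F^i(x).
\]
The Pontryagin system of \cite{CZ} is
\begin{equation}\label{PDE}
\partial_tv+\tr(\Sigma\Sigma^\top D^2v)+Dv\,b(x,v)=f(x,v),
\end{equation}
with the trace taken componentwise and with terminal value $v(T,\cdot)=D\bm G$.
Its stationary version is
\begin{equation}\label{PDEinf}
\tr(\Sigma\Sigma^\top D^2w)+Dw\,b(x,w)=f(x,w).
\end{equation}

\begin{definition}
A \emph{solution on $[t_0,T]$} is a continuous map
$v\colon[t_0,T]\times\R^n\to\R^n$ that is Lipschitz in $x$ uniformly in $t$, is
$C^{1,2}$ for $t_0<t<T$, and satisfies \eqref{PDE} there. Its
\emph{characteristic from $\xi$} is $\Theta_t=(X_t,Y_t)=(X_t,v(t,X_t))$, where
\begin{equation}\label{SDE}
dX_t=b(X_t,v(t,X_t))\,dt+\sqrt2\,\Sigma\,dW_t,\qquad X_{t_0}=\xi .
\end{equation}
Here $\xi$ is square integrable and independent of the increments of $W$ after
$t_0$.
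\end{definition}

Under our assumptions $B$ is Lipschitz (Lemma~\ref{lem:B}), so \eqref{SDE} is
well posed and $\Ex\sup_{t\le T}|\Theta_t|^2<\infty$. By It\^o's formula and
\eqref{PDE},
\begin{equation}\label{FBSDE}
d\Theta_t=B(\Theta_t)\,dt+\sqrt2\,\bigl(\Sigma\,dW_t,\;Dv(t,X_t)\Sigma\,dW_t\bigr).
\end{equation}
These are the Pontryagin forward--backward equations of the game, and
$\alpha_t=b(\Theta_t)$ is the corresponding control. The equations are
autonomous, so we take $t_0=0$ whenever convenient.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{\HS}$ for the
Hilbert--Schmidt norm. The symbol $\Delta$ denotes the difference between an
unbarred and a barred quantity; for instance, $\Delta z=z-\bar z$ and
$\Delta B=B(z)-B(\bar z)$. A map $g$ is monotone if $\Delta g\cdot\Delta x\ge0$
for all $x,\bar x$.

\section{Assumptions and Main Results}\label{sec:main}

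\subsection{Assumptions}
The hypotheses are those of \cite{CZ}.

\smallskip
\textbf{(A1).} The costs $L^i,F^i,G^i$ are $C^2$ with bounded second derivatives,
$C_LI\le D^2L^i\le K_LI$ with $C_L>0$, and the maps $D\bm F$, $D\bm G$ are
monotone.

\textbf{(A2).} $\Lip(D\bm F)\le L_F$ and $\Lip(D\bm G)\le L_G$.

\textbf{(A3).} The matrix $\Sigma$ is constant, and $\Sigma\Sigma^\top\ge\nu I$
with $\nu>0$.

\smallskip
\noindent Fix $m\ge1$ and $B_0$ such that
\begin{equation}\label{m}
\|\Sigma\|_{\HS}^2+\sum_{i=1}^N|DL^i(0,0)|^2+|D\bm F(0)|^2+|D\bm G(0)|^2\le B_0m^2,
\qquad\text{and set}\quad\|g\|=\sup_{x\in\R^n}\frac{|g(x)|}{m+|x|}.
\end{equation}
For a single game we may take $m=1$. For a family of games indexed by $N$, the
uniformity hypothesis is the following.

\smallskip
\textbf{(U).} The constants in (A1)--(A3) do not depend on $N$, and \eqref{m}
holds with $m=\sqrt N$ and with $B_0$ independent of $N$.

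\smallskip
A constant is called \emph{structural} if it depends only on
$C_L,K_L,L_F,L_G,B_0$. The letter $C$ always denotes such a constant, and may
change from line to line. The choices $m=1$ and $m=\sqrt N$ give the norms
$\|\cdot\|_*$ and $\|\cdot\|_{*,N}$ of \cite{CZ}. Thus each statement below
contains both the estimate for fixed $N$ and, under (U), the estimate uniform
in $N$.

\subsection{Main results}
We assume (A1)--(A3) throughout and set
\[
c=\frac{C_L}{2K_L}.
\]
This is at least the rate $C_L/(1+K_L^2)$ produced by the proof in \cite{CZ}.

\begin{theorem}[Dependence on the horizon]\label{thm:horizon}
On every interval $[t_0,T]$ there is exactly one solution $v_T$ with terminal
value $D\bm G$, and it is $C^{1,2}$ on $[t_0,T)\times\R^n$. Let $\tilde v_{T'}$ be
the solution with horizon $T'\ge T$ for terminal costs $\widetilde{\bm G}$ that
satisfy the same hypotheses with the same constants. Then, for a structural
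constant $C_0$,
\begin{equation}\label{horizon}
\|v_T(t,\cdot)-\tilde v_{T'}(t,\cdot)\|\le C_0e^{-c(T-t)},\qquad t\in[t_0,T].
\end{equation}
\end{theorem}

\begin{theorem}[The stationary limit]\label{thm:main}
There is a globally Lipschitz $C^2$ solution $v_\infty$ of \eqref{PDEinf},
independent of $\bm G$, such that
\begin{equation}\label{main}
\|v_T(t,\cdot)-v_\infty\|\le C_0e^{-c(T-t)},\qquad t\in[t_0,T].
\end{equation}
Its characteristics satisfy
\begin{equation}\label{stable}
\sup_{s\ge t_0}\Ex|X^\infty_s|^2\le C\bigl(m^2+\Ex|\xi|^2\bigr).
\end{equation}
If $w$ is a globally Lipschitz $C^2$ solution of \eqref{PDEinf} whose
characteristic from each point $x\in\R^n$ satisfies
$\sup_{s\ge t_0}\Ex|X^w_s|^2<\infty$, then $w=v_\infty$.
\end{theorem}

\begin{corollary}[States and controls]\label{cor}
Let $\Theta^T$ and $\Theta^\infty$ be the characteristics of $v_T$ and $v_\infty$
from the same $\xi$, with controls $\alpha^T$ and $\alpha^\infty$. For
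$t_0<R<T$,
\[
\Ex\sup_{t_0\le s\le R}\bigl(|\Theta^T_s-\Theta^\infty_s|^2
+|\alpha^T_s-\alpha^\infty_s|^2\bigr)
\le C_R\bigl(m^2+\Ex|\xi|^2\bigr)e^{-2c(T-R)},
\]
where $C_R$ depends only on $R-t_0$ and on structural constants.
\end{corollary}

These results are proved in Section~\ref{sec:turnpike}.

\section{Finite-horizon system: estimates and well-posedness}\label{sec:est}

\subsection{Two quadratic forms}
The next lemma records everything that we need about the running costs.

\begin{lemma}\label{lem:B}
There are structural constants $\Lambda,\gamma>0$ such that $\Lip(B)\le\Lambda$,
$|B(0)|\le Cm$, and
\begin{equation}\label{mon}
\Delta b\cdot\Delta y+\Delta f\cdot\Delta x
\le-2c\,|\Delta x\cdot\Delta y|-\gamma|\Delta z|^2,\qquad z,\bar z\in\R^{2n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $L(x,a)=\sum_iL^i(x^i,a^i)$. By Legendre duality, $a=b(z)$ is the unique
solution of $y=-D_aL(x,a)$, and $f(z)=-D_xL(x,a)-D\bm F(x)$. With
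$\zeta=(\Delta x,\Delta a)$, we therefore have
\[
-(\Delta f+\Delta D\bm F,\ \Delta y)=A\zeta,
\]
where $A$ is an average of Hessians of $L$, so $C_LI\le A\le K_LI$. It follows
that $C_L|\Delta a|\le|\Delta y|+K_L|\Delta x|$ and
$|\Delta f|\le(K_L+L_F)|\zeta|$, which is the Lipschitz bound. At
$z_0=(0,-D_aL(0,0))$ we have $B(z_0)=(0,-D_xL(0,0)-D\bm F(0))$, so
$|B(0)|\le Cm$ by \eqref{m}.

Since $D\bm F$ is monotone, the left side of \eqref{mon} is at most
$-\zeta\cdot A\zeta\le-C_L|\zeta|^2$. The matrix $A-\frac{K_L}2I$ has norm at
most $\frac{K_L}2$, so $|\Delta y+\frac{K_L}2\Delta a|\le\frac{K_L}2|\zeta|$.
Hence
\[
2c\,|\Delta x\cdot\Delta y|
\le\tfrac{C_L}2\bigl(|\Delta x||\Delta a|+|\zeta|^2\bigr)\le\tfrac34C_L|\zeta|^2.
\]
As $|\Delta z|^2\le(1+K_L^2)|\zeta|^2$, we obtain \eqref{mon} with
$\gamma=C_L/(4+4K_L^2)$.
\end{proof}

Set $k=2L_G^2+2$ and $\e=\gamma/(1+2k(\Lambda+c))$, and define
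\[
Q(z)=x\cdot y+2\e\bigl(L_G^2|x|^2-|y|^2\bigr),\qquad P(z)=Q(z)+\e|z|^2 .
\]
The form $Q$ defines the cone, and $P$ is coercive on it.

\begin{lemma}\label{lem:forms}
For all $z,z',\bar z\in\R^{2n}$ and $q\in\{P,Q\}$,
\begin{gather}
P(0,y)=-\e|y|^2\qquad\text{and}\qquad Q(x,y)\le P(x,y)\le C|x|^2,\label{upper}\\
P(z)\ge\tfrac\e2|z|^2-C|z-z'|^2\qquad\text{whenever }Q(z')\ge0,\label{lower}\\
Dq(\Delta z)\cdot\Delta B\le-2c\,|q(\Delta z)|-\e|\Delta z|^2.\label{drift}
\end{gather}
\end{lemma}

\begin{proof}
We have $P=x\cdot y+\e(2L_G^2+1)|x|^2-\e|y|^2$, so \eqref{upper} follows from
Young's inequality. The same inequality gives \eqref{lower}, because
\[
P(z)-\e|z|^2\ge Q(z)-Q(z')\ge-C|z||z-z'|-C|z-z'|^2.
\]
Finally, $q=x\cdot y+\e q_1$, where $|q_1(z)|\le k|z|^2$ and
$|Dq_1(z)|\le2k|z|$. By \eqref{mon}, the left side of \eqref{drift} is at most
$-2c|q(\Delta z)|-(\gamma-2\e kc-2\e k\Lambda)|\Delta z|^2$, and the last
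parenthesis equals $\e$.
\end{proof}

\subsection{A priori estimates}
All of our long-time estimates come from the following computation.

\begin{lemma}\label{lem:ito}
Let $\Theta,\bar\Theta$ be characteristics of two solutions on $[0,T]$, driven by
the same $W$. Consider either
\[
\textup{(a)}\quad\rho(t)=\Ex\,q(\Theta_t-\bar\Theta_t)\ \text{ with }q\in\{P,Q\},
\qquad\text{or}\qquad\textup{(b)}\quad\rho(t)=\Ex\,P(\Theta_t).
\]
Then, with $\delta=0$ in case \textup{(a)} and $\delta=Cm^2$ in case
\textup{(b)},
\begin{equation}\label{twosided}
\rho(0)\ge e^{-2cT}\rho(T)-\delta\qquad\text{and}\qquad
\rho(T)\le e^{-2cT}\rho(0)+\delta .
\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula, using \eqref{FBSDE}. The diffusion coefficients are
bounded, so the stochastic integrals are martingales. For a quadratic form $q$,
the It\^o correction is $\sum_jq(s_j)$, where the $s_j$ are the columns of the
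diffusion matrix.

In case (a), the $x$-components of the $s_j$ vanish, so the correction is
nonpositive by \eqref{upper}. The drift is at most $-2c|q(\Delta\Theta)|$ by
\eqref{drift}.

In case (b), the $x$-components of the $s_j$ are the columns of $\sqrt2\,\Sigma$,
so the correction is at most $C\|\Sigma\|_{\HS}^2\le Cm^2$ by \eqref{upper}. By
\eqref{drift} with $\bar z=0$, the drift satisfies
\[
DP(\Theta)\cdot B(\Theta)\le-2c|P(\Theta)|-\e|\Theta|^2+C|\Theta||B(0)|
\le-2c|P(\Theta)|+Cm^2 .
\]

In both cases $\rho$ is absolutely continuous and $\rho'\le-2c|\rho|+2c\delta$.
Integrating $\rho'\le2c\rho+2c\delta$ and $\rho'\le-2c\rho+2c\delta$ gives the
two inequalities.
\end{proof}

Define the class
\[
\cK=\bigl\{g\colon\R^n\to\R^n:\ Q\bigl(x-\bar x,\,g(x)-g(\bar x)\bigr)\ge0
\text{ for all }x,\bar x\bigr\}.
\]
It contains every monotone $L_G$-Lipschitz map, and in particular $D\bm G$. For
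$g\in\cK$, \eqref{upper} gives
$\e|\Delta g|^2\le P(\Delta x,\Delta g)\le C|\Delta x|^2$. Hence all members of
$\cK$ are $K$-Lipschitz, for a structural constant $K$. Since $\cK$ is closed
under pointwise limits, it is complete for the norm $\|\cdot\|$.

\begin{proposition}\label{prop:est}
Let $v$ be a solution on $[0,T]$ with terminal value $g\in\cK$. Then
$v(0,\cdot)\in\cK$, and
\begin{equation}\label{moment}
|v(0,0)|\le C\bigl(m+|g(0)|\bigr),\qquad
\Ex|X_T|^2\le C\bigl(\Ex|\xi|^2+m^2+|g(0)|^2\bigr),
\end{equation}
where $X$ solves \eqref{SDE}. If $\bar v$ is any solution on $[0,T]$, with
terminal value $\bar g$ not necessarily in $\cK$, then
\begin{equation}\label{compare}
|v(0,x)-\bar v(0,x)|^2\le Ce^{-2cT}\,\Ex|g(\bar X_T)-\bar g(\bar X_T)|^2,
\end{equation}
where $\bar X$ solves \eqref{SDE} for $\bar v$ with $\bar X_0=x$.
\end{proposition}

\begin{proof}
\textit{Step 1: Invariance of the cone.} Apply Lemma~\ref{lem:ito}(a), with
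$q=Q$, to the characteristics of $v$ from two points $x$ and $\bar x$. Since
$g\in\cK$, we have $\rho(T)\ge0$. Hence $\rho(0)\ge0$, which says that
$v(0,\cdot)\in\cK$.

\smallskip
\textit{Step 2: Moments.} Apply Lemma~\ref{lem:ito}(b). By \eqref{upper}, and by
\eqref{lower} with $z'=(X_T,g(X_T)-g(0))$,
\[
\rho(0)\le C\,\Ex|\xi|^2,\qquad\rho(T)\ge\tfrac\e2\Ex|X_T|^2-C|g(0)|^2 .
\]
The second inequality in \eqref{twosided} now bounds $\Ex|X_T|^2$. For $\xi=0$ we
have $\rho(0)=-\e|v(0,0)|^2$, and the first inequality in \eqref{twosided} bounds
$|v(0,0)|$.

\smallskip
\textit{Step 3: Comparison.} Apply Lemma~\ref{lem:ito}(a), with $q=P$, to the
characteristics of $v$ and $\bar v$ from the same point $x$. By \eqref{upper},
and by \eqref{lower} with $z'=(X_T-\bar X_T,\,g(X_T)-g(\bar X_T))$,
\[
\rho(0)=-\e|v(0,x)-\bar v(0,x)|^2,\qquad
\rho(T)\ge-C\,\Ex|g(\bar X_T)-\bar g(\bar X_T)|^2 .
\]
The first inequality in \eqref{twosided} gives \eqref{compare}.
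\end{proof}

\subsection{Well-posedness}

\begin{proposition}\label{prop:wp}
For every $g\in\cK$ and $t_0<T$, there is exactly one solution on $[t_0,T]$ with
terminal value $g$. It is $C^{1,2}$ on $[t_0,T)\times\R^n$.
\end{proposition}

\begin{proof}
Uniqueness is \eqref{compare} with $\bar g=g$, applied from each initial time.

Existence follows by the usual continuation argument, as in \cite{Del}. By
Proposition~\ref{prop:est}, every time slice of every solution with terminal
value $g$ has Lipschitz constant and modulus at the origin at most
$M=K+C(m+|g(0)|)$. Lemma~\ref{lem:local} provides a time $\tau>0$ for this $M$,
and a solution on $[T-\tau,T]$. Given a solution $v$ on $[s,T]$, choose
$s'\in(s,T)$ with $s'\le s+\tau/2$, and solve on $[s'-\tau,s']$ with terminal
value $v(s',\cdot)$. By uniqueness, the two solutions agree on $[s,s']$, so $v$
extends to $[s-\tau/2,T]$. After finitely many steps we pass beyond $t_0$.
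\end{proof}

\section{Turnpike estimates and the limiting Pontryagin system}\label{sec:turnpike}

For $g\in\cK$ and $h>0$, let $S_hg=v(0,\cdot)$, where $v$ is the solution on
$[0,h]$ with terminal value $g$, and let $S_0g=g$. By
Propositions~\ref{prop:est} and~\ref{prop:wp}, $S_h$ maps $\cK$ into itself,
$S_{h+r}=S_hS_r$, and $v_T(t,\cdot)=S_{T-t}D\bm G$. For all $g,\bar g\in\cK$ and
$h\ge0$,
\begin{equation}\label{contraction}
\|S_hg\|\le C\bigl(1+\|g\|\bigr),\qquad
\|S_hg-S_h\bar g\|\le C\bigl(1+\|\bar g\|\bigr)e^{-ch}\|g-\bar g\| .
\end{equation}
Indeed, the first bound follows from $\Lip(S_hg)\le K$, from \eqref{moment} and
from $|g(0)|\le m\|g\|$. The second follows from \eqref{compare}, because
\eqref{moment} gives
\[
\Ex|g(\bar X_h)-\bar g(\bar X_h)|^2\le\|g-\bar g\|^2\,\Ex(m+|\bar X_h|)^2
\le C\|g-\bar g\|^2\bigl(1+\|\bar g\|\bigr)^2(m+|x|)^2 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:horizon}]
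Existence and uniqueness are Proposition~\ref{prop:wp}. The norms of $D\bm G$ and
$D\widetilde{\bm G}$ are bounded by a structural constant. By
\eqref{contraction}, so is the norm of $S_{T'-T}D\widetilde{\bm G}$. Now apply
the second bound in \eqref{contraction} with $h=T-t$, $g=D\bm G$ and
$\bar g=S_{T'-T}D\widetilde{\bm G}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{horizon}, $S_hD\bm G$ is Cauchy in $\cK$ as $h\to\infty$, and its limit
$v_\infty\in\cK$ does not depend on $\bm G$. Letting $T'\to\infty$ in
\eqref{horizon} gives \eqref{main}. Also, $\|v_\infty\|\le C$ by
\eqref{contraction}.

Each $S_r$ is continuous by \eqref{contraction}, so
\[
S_rv_\infty=\lim_{h\to\infty}S_{r+h}D\bm G=v_\infty,\qquad r\ge0 .
\]
Thus the classical solution with terminal value $v_\infty$ is constant in time.
In other words, $v_\infty$ is $C^2$ and solves \eqref{PDEinf}. The bound
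\eqref{stable} is \eqref{moment} with $g=v_\infty$ and an arbitrary horizon.

Finally, a field $w$ as in the statement is a solution on every interval $[0,h]$.
By \eqref{compare} with $v=v_\infty$ and $\bar v=w$,
\[
|v_\infty(x)-w(x)|^2\le Ce^{-2ch}\|v_\infty-w\|^2\,\Ex(m+|X^w_h|)^2 ,
\]
and the right side tends to zero as $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
As in \cite{CZ}, this follows from Gronwall's inequality. Take $t_0=0$, let
$\Delta$ denote the difference of the two characteristics, and put
$\eta=C_0e^{-c(T-R)}(m+\sup_{s\le R}|X^\infty_s|)$. For $s\le R$, \eqref{main}
and the Lipschitz bounds give
\[
|\Delta Y_s|\le K|\Delta X_s|+\eta,\qquad
|\Delta\alpha_s|\le\Lambda\bigl(|\Delta X_s|+|\Delta Y_s|\bigr),\qquad
\Delta X_s=\int_0^s\Delta\alpha_r\,dr .
\]
Hence $|\Delta\Theta_s|+|\Delta\alpha_s|\le C_R\eta$ on $[0,R]$. The drift of
$X^\infty$ is bounded by $C(m+|x|)$, and $\|\Sigma\|_{\HS}\le Cm$. Doob's and
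Gronwall's inequalities therefore give
$\Ex\sup_{s\le R}|X^\infty_s|^2\le C_R(m^2+\Ex|\xi|^2)$, which completes the
proof.
\end{proof}

\begin{remark}
In \cite{CZ}, $\Theta^T$ is defined as the square-integrable solution of the
forward--backward equations with $X_{t_0}=\xi$ and $Y_T=D\bm G(X_T)$. By
\eqref{FBSDE}, our characteristic is such a solution, and there is no other.
Indeed, for two solutions, $\Ex[\Delta X\cdot\Delta Y]$ vanishes at $t_0$, is
nonnegative at $T$, and has derivative at most $-\gamma\Ex|\Delta\Theta|^2$ by
\eqref{mon}.
\end{remark}

\appendix

\section{Short-time existence}\label{app}

The argument below is standard and uses only that $B$ is Lipschitz and that
$\Sigma$ is invertible. The iteration is that of \cite{BLL23}, and the
localization is the one in \cite[Proposition~4.2]{CZ}.

We quote the following classical fact \cite[Chapter~3, Section~4]{Fri}. Let
$U\subset\R^n$ be an open ball and let $\beta,\phi$ be H\"older continuous on
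$[0,\tau]\times\overline U$. Let $\psi$ be continuous on
$\Gamma=(\{\tau\}\times\overline U)\cup([0,\tau]\times\partial U)$. Then the
scalar problem
\begin{equation}\label{linear}
\partial_tw+\tr(\Sigma\Sigma^\top D^2w)+Dw\,\beta=\phi\ \text{ in }(0,\tau)\times U,
\qquad w=\psi\ \text{ on }\Gamma,
\end{equation}
has a solution in $C([0,\tau]\times\overline U)\cap C^{1,2}((0,\tau)\times U)$.

\begin{lemma}\label{lem:local}
For every $M>0$ there is $\tau>0$ such that each $g$ with $\Lip(g)\le M$ and
$|g(0)|\le M$ is the terminal value of a solution on $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $\tau\le1$. Constants $C'$ may depend on $M$ and on the data, but not on
$\tau$ or $g$.

\smallskip
\textit{Step 1: A fixed point.} Let $\mathcal E$ be the set of continuous maps
$u\colon[0,\tau]\times\R^n\to\R^n$ with $\Lip(u(t,\cdot))\le M+1$ and
$|u(t,0)|\le M+1$ for all $t$. It is complete for the metric
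$\mathsf d(u,\bar u)=\sup_t\|u(t,\cdot)-\bar u(t,\cdot)\|$. For $u\in\mathcal E$,
let $X=X^{t,x,u}$ solve \eqref{SDE} with $u$ in place of $v$ and $X_t=x$. Set
\[
\Phi u(t,x)=\Ex\left[g(X_\tau)-\int_t^\tau f(X_r,u(r,X_r))\,dr\right].
\]
For $t\le s\le\tau$, Gronwall's inequality gives
\begin{gather*}
\Ex|X_s-x|\le C'(m+|x|)\sqrt{s-t},\qquad
|X^{t,x,u}_s-X^{t,\bar x,u}_s|\le e^{C'\tau}|x-\bar x|,\\
\Ex|X^{t,x,u}_s-X^{t,x,\bar u}_s|\le C'\tau(m+|x|)\,\mathsf d(u,\bar u).
\end{gather*}
Consequently,
\[
|\Phi u(t,0)|\le M+C'\sqrt\tau,\qquad\Lip(\Phi u(t,\cdot))\le M+C'\tau,\qquad
\mathsf d(\Phi u,\Phi\bar u)\le C'\tau\,\mathsf d(u,\bar u).
\]
By the Markov property,
\begin{equation}\label{mart}
\Phi u(s,X_s)-\int_t^sf(X_r,u(r,X_r))\,dr,\qquad s\in[t,\tau],
\end{equation}
is a martingale. Taking expectations gives
$|\Phi u(t,x)-\Phi u(s,x)|\le C'(m+|x|)\sqrt{s-t}$. For small $\tau$, the map
$\Phi$ is therefore a contraction of $\mathcal E$. Its fixed point $v$ is locally
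H\"older continuous, and $v(\tau,\cdot)=g$.

\smallskip
\textit{Step 2: Regularity.} Fix a ball $U$. Solve \eqref{linear} componentwise
with $\beta=b(x,v)$, $\phi=f(x,v)$ and $\psi=v$. For $(t,x)\in(0,\tau)\times U$,
let $X=X^{t,x,v}$, and stop $(s,X_s)$ when it reaches $\Gamma$. By It\^o's formula
for $w$ and by \eqref{mart}, the stopped process $(w-v)(s,X_s)$ is a bounded local
martingale, and its final value is zero. Hence $v(t,x)=w(t,x)$. Since $U$ is
arbitrary, $v$ is $C^{1,2}$ on $(0,\tau)\times\R^n$ and satisfies \eqref{PDE}.
\end{proof}

\end{document}
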